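\documentclass[11pt]{amsart}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\Or}{\mathcal{O}}

\title{Isomorphisms of undirected Bruhat graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all isomorphisms between the undirected Bruhat graphs $\Gamma(w)$ of permutations: each is an isomorphism of Bruhat intervals followed by a product of \emph{special matchings}. This extends Gaetz and Gao's classification of the vertex-transitive $\Gamma(w)$ to a description of every automorphism group, and shows that $\Gamma(w)$ determines the poset $[e,w]$. It also proves their conjecture that the orbit of $e$ is an interval, with the top element they predicted. These statements fail in type $D$. For arbitrary Coxeter groups, we prove their conjecture that a perfect matching of the Hasse diagram of a Bruhat interval is special exactly when it is an automorphism of the undirected Bruhat graph. The conjecture on \emph{butterflies} from which they proposed to derive this turns out to be false in type $H_4$.
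\end{abstract}
\maketitle

\section{Introduction}

The \emph{(undirected) Bruhat graph} of a Coxeter group $W$ joins two elements when they differ by a reflection. Let $\Gamma(u,v)$ be the subgraph induced on the Bruhat interval $[u,v]$, and put $\Gamma(w)=\Gamma(e,w)$. Directing the edges by length recovers the Bruhat order, and conversely the poset $[u,v]$ determines the directed graph \cite{Dyer}. Gaetz and Gao \cite{GG} showed that many new symmetries appear when the directions are forgotten, and made four conjectures about them. In this paper we prove three of these and disprove the fourth.

\subsection{Isomorphisms and identity orbits}

The first main result of \cite{GG} identifies the permutations with the most symmetric Bruhat graphs.

\begin{theorem}[Gaetz--Gao \cite{GG}]\label{thm:GG}
For $w\in\Sn_n$, the graph $\Gamma(w)$ is vertex-transitive if and only if $w$ avoids $3412$, $4231$, $34521$, and $54123$.
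\end{theorem}

Our first main theorem describes the automorphisms of $\Gamma(w)$ for every permutation, along with the isomorphisms between different such graphs. It is phrased in terms of Brenti's special matchings \cite{Brenti}, whose definition is recalled in Section~\ref{sec:bruhat}.

\begin{theorem}\label{thm:main}
Let $u\in\Sn_m$ and $w\in\Sn_n$. The graph isomorphisms $\Gamma(u)\to\Gamma(w)$ are exactly the maps $M_1\circ\cdots\circ M_k\circ\psi$, where $\psi:[e,u]\to[e,w]$ is a poset isomorphism, $k\ge0$, and $M_1,\dots,M_k$ are special matchings of $[e,w]$. In particular:
\begin{enumerate}
\item $\Gamma(u)\cong\Gamma(w)$ if and only if $[e,u]\cong[e,w]$;
\item $\aut(\Gamma(w))$ is generated by the special matchings and the poset automorphisms of $[e,w]$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:irreducible} makes all of these maps explicit. The case $u=w=w_0$ is Ganesan's computation of the automorphism group of the complete transposition graph \cite{Ganesan}. By (1) and combinatorial invariance for lower intervals \cite{Brenti,BCM}, the Kazhdan--Lusztig polynomial $P_{e,w}$ of a permutation depends only on the abstract graph $\Gamma(w)$.

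Let $\Or(w)$ be the orbit of $e$ under $\aut(\Gamma(w))$. Theorem~\ref{thm:GG} says when $\Or(w)=[e,w]$. Gaetz and Gao conjectured that $\Or(w)$ is always an interval, and proposed a formula for its top element \cite[Conjectures 1.4 and 5.9]{GG}. They showed that this element lies in $\Or(w)$, and checked the formula in the vertex-transitive case. We prove both conjectures.

\begin{theorem}\label{thm:orbit}
For every permutation $w$, the orbit $\Or(w)$ is an interval $[e,v]$. If $w$ is Bruhat irreducible, then $v$ is the element
\[
v(w)=w_0(D_L(w))\cdot A_R(w)\cdot w_0(D_L(w)\cap D_R(w))\cdot A_L(w)\cdot w_0(D_R(w)),
\]
with $A_R(w)$ and $A_L(w)$ as in Section~\ref{sec:orbitA}. In general $v$ is the product of these elements over the Bruhat irreducible factors of $w$.
\end{theorem}

One would like the same statements for all Coxeter groups. One might also hope that Theorem~\ref{thm:GG} holds there in the equivalent form proved in \cite{GG}: $\Gamma(w)$ is vertex-transitive if and only if $w$ is \emph{almost-polished}. All of this already fails in finite simply-laced types.

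\begin{theorem}\label{thm:other}
\leavevmode
\begin{enumerate}
\item There are $w_1$ in type $A_4$ and $w_2$ in type $D_4$ with $\Gamma(w_1)\cong\Gamma(w_2)$ but $[e,w_1]\not\cong[e,w_2]$.
\item There is $w$ in type $D_8$ for which $\Or(w)$ is not an order ideal.
\item There is $w$ in type $E_6$ which is not almost-polished, although $\Gamma(w)$ is vertex-transitive.
\end{enumerate}
\end{theorem}

We do not classify the vertex-transitive Bruhat graphs outside type $A$.

\subsection{Special matchings and butterflies}

Special matchings have been classified for lower intervals in all Coxeter groups \cite{CM1} and, recently, for all intervals in type $A$ \cite{CM2}. Each special matching is an automorphism of the Bruhat graph \cite{BCM,GG}. Gaetz and Gao proved a converse for symmetric and right-angled groups, and conjectured it in general \cite[Theorem 1.5 and Conjecture 1.6]{GG}. Our second main theorem confirms this.

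\begin{theorem}\label{thm:SM}
Let $u\le v$ in an arbitrary Coxeter group. A perfect matching of the Hasse diagram of $[u,v]$ is special if and only if it is an automorphism of $\Gamma(u,v)$.
\end{theorem}

The argument of \cite{GG} uses \emph{butterflies}, which are quadruples of distinct elements with $x_1,x_2\lessdot y_1,y_2$. It would extend to all Coxeter groups if every butterfly in an interval had a common upper cover of $y_1,y_2$ or a common lower cover of $x_1,x_2$ in that interval \cite[Conjecture 6.7]{GG}. Our proof uses shellability instead, and the proposed route is in fact closed.

\begin{theorem}\label{thm:butterfly}
In type $H_4$ there is an interval $[u,v]$ containing a butterfly $x_1,x_2\lessdot y_1,y_2$, but no element $z$ with $y_1,y_2\lessdot z$ or with $z\lessdot x_1,x_2$.
\end{theorem}

\subsection{Outline}

Section~\ref{sec:background} collects background. Section~\ref{sec:maps} studies the three kinds of maps from which isomorphisms are built: middle multiplications, partial inversions, and two-sided translations. In Section~\ref{sec:iso} we attach \emph{twists} to an isomorphism and use them to prove Theorem~\ref{thm:main}. Theorems~\ref{thm:orbit} and~\ref{thm:other} are proved in Section~\ref{sec:orbits}. Section~\ref{sec:SM}, which needs only Section~\ref{sec:bruhat}, proves Theorems~\ref{thm:SM} and~\ref{thm:butterfly}.

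\section{Background and definitions}\label{sec:background}

\subsection{Bruhat order and special matchings}\label{sec:bruhat}

We follow \cite{BB} for Coxeter systems $(W,S)$, and use the Subword, Exchange, and Lifting Properties freely. We write $D_L(w)$ and $D_R(w)$ for the descent sets, $\supp(w)$ for the set of generators in a reduced word, $w_0(J)$ for the longest element of $W_J$, and $w=w^Jw_J$ for the parabolic decomposition.

A perfect matching $M$ of the Hasse diagram of $[u,v]$, viewed as an involution, is \emph{special} if $M(x)<M(y)$ whenever $x\lessdot y$ and $M(x)\ne y$. Left multiplication by an element of $D_L(w)$ and right multiplication by an element of $D_R(w)$ are special matchings of $[e,w]$.

\begin{prop}\label{prop:facts}
Let $u\le v$ in a Coxeter group.
\begin{enumerate}
\item If $\ell(v)-\ell(u)=2$, then $[u,v]$ has four elements \cite[\S2.7]{BB}.
\item Join two coatoms of $[u,v]$ when they cover a common element of $[u,v]$. The resulting graph is connected, since Bruhat intervals are shellable \cite[\S2.7]{BB}.
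\item If $\ell(v)-\ell(u)=3$ and $u^{-1}v$ is a reflection, then $[u,v]$ has exactly two coatoms. Every poset isomorphism of Bruhat intervals preserves Bruhat graphs \cite[Proposition 3.3 and its proof]{Dyer}.
\item For $J\subseteq S$, the set $[e,v]\cap W_J$ has a unique maximal element \cite{BFL}.
\item Every special matching of $[u,v]$ is an automorphism of $\Gamma(u,v)$ \cite[Theorem 10.3]{BCM}, \cite[Theorem 6.3]{GG}.
\end{enumerate}
\end{prop}

\subsection{Permutations and planes}

In $\Sn_n$ let $s_i=(i\ i{+}1)$, let $\Sn_A$ be the group of permutations of $A\subseteq[n]$, and put $W_{\le i}=\langle s_1,\dots,s_i\rangle$ and $W_{\ge i}=\langle s_i,\dots,s_{n-1}\rangle$. Define
\[
r_y(i,j)=\#\{p\le i\mid y(p)>j\}.
\]
Then $y\le w$ if and only if $r_y\le r_w$ everywhere \cite[Theorem 2.1.5]{BB}. In particular,
\begin{equation}\label{eq:rank}
\begin{aligned}
s_{i+1}s_i\le w&\iff r_w(i,i+1)\ge1,\\
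s_{i+1}s_is_{i-1}\le w&\iff r_w(i-1,i+1)\ge1,\\
s_is_{i-1}s_{i+1}s_i\le w&\iff r_w(i,i)\ge2.
\end{aligned}
\end{equation}
Taking the pattern in the positions $A$ identifies a coset $y\Sn_A$ with $\Sn_{|A|}$, and preserves edges and their directions. So an order ideal of $\Sn_n$ meets this coset in an order ideal of $\Sn_{|A|}$.

A \emph{plane} is a coset $y\Sn_A$ with $|A|=3$. It has \emph{positions} $A$ and \emph{values} $y(A)$, and it induces a complete bipartite graph $K_{3,3}$. We write $P_k$ for the plane $\langle s_k,s_{k+1}\rangle$.

Suppose that distinct permutations $x,y$ have a common neighbor. If $x^{-1}y$ is a $3$-cycle, they have exactly three common neighbors, which form one side of the plane through $x$ and $y$. Otherwise $x^{-1}y$ is a product of two disjoint transpositions, there are exactly two common neighbors, and no plane contains both $x$ and $y$. It follows that the planes are the only $K_{3,3}$ subgraphs (compare \cite[Lemma 4.2]{GG}). It also follows that cosets of subgroups generated by transpositions are closed under taking common neighbors.

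\begin{lemma}\label{lem:join}
If $[e,w]$ contains the elements of a plane with patterns $231$ and $312$, then it contains the plane. In particular, it contains a plane whenever it contains one side of it.
\end{lemma}
\begin{proof}
In $\Sn_3$ we have $r_{321}=\max(r_{231},r_{312})$. The entries outside the plane contribute equally to the three rank functions, so the same identity holds in every plane.
\end{proof}

An \emph{embedding} of a set $F$ of permutations is an injective map $F\to\Sn_n$ which takes edges to edges.

\begin{lemma}\label{lem:generate}
Let $f$ be an embedding of an order ideal $F$. Then $f(F)\subseteq f(e)G$, where $G$ is generated by the transpositions $f(e)^{-1}f(s)$ for the simple reflections $s\in F$.
\end{lemma}
\begin{proof}
An element of length at least two is a common neighbor of two elements which it covers. Use induction on length.
\end{proof}

\subsection{Disjoint supports}\label{sec:products}

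If $w=w'w''$ with $\supp(w')\cap\supp(w'')=\emptyset$, then multiplication identifies $[e,w']\times[e,w'']$ with $[e,w]$, and the Cartesian product $\Gamma(w')\,\square\,\Gamma(w'')$ with $\Gamma(w)$ \cite[Proposition 3.3]{GG}. This holds in any Coxeter group. Following \cite{GG}, call $w\in\Sn_n$ (with $n\ge2$) \emph{Bruhat irreducible} if it has full support and no such factorization with $w',w''\neq e$. Every permutation is a product of shifted Bruhat irreducible permutations with disjoint supports.

\begin{lemma}\label{lem:irreducible}
For $n\ge3$, a permutation $w\in\Sn_n$ is Bruhat irreducible if and only if $[e,w]$ contains $P_1,\dots,P_{n-2}$. The Bruhat graph of a Bruhat irreducible permutation is prime for the Cartesian product.
\end{lemma}
\begin{proof}
If $w$ has full support and factors with disjoint supports, then some $s_k,s_{k+1}$ lie in different factors, so one of their two products is not below $w$. Conversely, if $s_{k+1}s_k\not\le w$ then $w\in W_{\le k}W_{\ge k+1}$ by \eqref{eq:rank}, and similarly for $s_ks_{k+1}$. If both products are below $w$, then $P_k\subseteq[e,w]$ by Lemma~\ref{lem:join}.

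In a Cartesian product, the far ends of two incident edges in different directions have only two common neighbors. Since $s_k$ and $s_{k+1}$ have three, all the edges $\{e,s_k\}$ lie in one layer. Layers are closed under common neighbors, so this layer is all of $\Gamma(w)$, as in Lemma~\ref{lem:generate}.
\end{proof}

We will use the following form of the Sabidussi--Vizing theorem \cite[Chapter 6]{HIK}: an isomorphism between Cartesian products of finite connected prime graphs consists of a bijection between the factors and an isomorphism on each factor.

\section{Three sources of isomorphisms}\label{sec:maps}

\subsection{Middle multiplication}

For $2\le i\le n-2$ put
\[
H_i^+=W_{\le i}W_{\ge i},\qquad H_i^-=W_{\ge i}W_{\le i}.
\]
These are lower intervals, interchanged by inversion. We have $y\in H_i^+$ if and only if $r_y(i-1,i+1)=0$, or equivalently $s_{i+1}s_is_{i-1}\not\le y$. On each of these products define
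\[
\mu_i^\pm(y_1y_2)=y_1s_iy_2.
\]
This is the \emph{middle multiplication} of \cite{GG}, and it is a graph automorphism of $H_i^\pm$ by \cite[Proposition 3.4]{GG}. An element of $H_i^+$ has exactly two values at most $i+1$ in positions at least $i$, and $\mu_i^+$ exchanges them. For $\mu_i^-$, interchange positions and values.

\begin{defin}
Let $w$ be Bruhat irreducible. We call $i$ a \emph{positive hinge} of $w$ if $w\in H_i^+$ and $\mu_i^+(w)<w$. \emph{Negative hinges} are defined in the same way from $H_i^-$ and $\mu_i^-$.
\end{defin}

Let $J=\{s_i,\dots,s_{n-1}\}$. Then $i$ is a positive hinge exactly when $\supp(w^J)\cap J=\{s_i\}$ and $s_i\in D_L(w_J)$. In this case $\mu_i^+$ restricts to a special matching of $[e,w]$ by \cite[Proposition 6.1]{GG}. The same holds for negative hinges, by inversion.

A set $I$ of indices in $[2,n-2]$, each carrying one sign, is \emph{admissible} if consecutive indices in $I$ have the same sign. For $i\in I$ we drop the sign from $H_i^\pm$ and $\mu_i^\pm$, and we put $Y_I=\bigcap_{i\in I}H_i$.

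\begin{lemma}\label{lem:admissible}
\leavevmode
\begin{enumerate}
\item No Bruhat irreducible $w$ lies in $H_i^+\cap H_{i+1}^-$ or in $H_i^-\cap H_{i+1}^+$.
\item If $I$ is admissible and $i\in I$, then $\mu_i$ preserves $Y_I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In a reduced word for $w$, the first $s_i$ precedes some $s_{i-1}$, and the first $s_{i+1}$ precedes some $s_{i+2}$. So the word contains $s_{i+1}s_is_{i-1}$ or $s_is_{i+1}s_{i+2}$, and $w\notin H_i^+\cap H_{i+1}^-$. For the other case, invert.

(2) Say $i$ is positive, so that $\mu_i$ exchanges two values $\le i+1$ in positions $\ge i$. Membership in $H_k^+$ forbids values $\ge k+2$ in positions $\le k-1$. If $k\ge i$, the two values are allowed everywhere, and if $k\le i$, the two positions allow everything. Membership in $H_k^-$ forbids values $\le k-1$ in positions $\ge k+2$. If $k\le i-2$, those values lie in positions $<i$ and are not moved. If $k\ge i+2$, those positions hold values $>i+1$ and are not touched.
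\end{proof}

We write $\mu_I$ for the composition of the $\mu_i$ over $i\in I$, in any fixed order. It is a graph automorphism of $Y_I$.

\subsection{Partial inversion}

Fix $i$, and put $L=W_{\le i-1}$ and $R=W_{\ge i+1}$. The order ideal $\{y\mid r_y(i,i)\le1\}$ is the union of the two double cosets $LR$ and $LRs_iLR$. On this ideal define the \emph{partial inversion} $\iota_i$ by
\[
\iota_i(ab)=ab^{-1},\qquad \iota_i(ab\,s_i\,a'b')=a(b')^{-1}s_i\,a'b^{-1}\qquad(a,a'\in L,\ b,b'\in R).
\]

\begin{lemma}\label{lem:iota}
If $r_w(i,i)\le1$, then $\iota_i$ is an isomorphism $[e,w]\to[e,\iota_i(w)]$ of posets and of graphs. It is the identity on $W_{\le i}$ and inversion on $W_{\ge i}$.
\end{lemma}
\begin{proof}
The expression $ab\,s_i\,a'b'$ is unique up to moving elements of $W_{\le i-2}W_{\ge i+2}$ across $s_i$, and such moves do not change the image. So $\iota_i$ is a well-defined involution. Each element of its domain has a reduced word of one of the two displayed shapes. The formula rearranges the letters of that word, compatibly with the deletion of any set of letters. Hence $\iota_i$ does not increase length, and being an involution it preserves length. It preserves order by the Subword Property and edges by the Exchange Property. The last assertion is immediate.
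\end{proof}

\subsection{Two-sided translations}

The proof of the next proposition propagates a sign through the permutation, in the spirit of Gallai's forcing rule for transitive orientations \cite{Gallai}.

\begin{prop}\label{prop:linear}
Let $w\in\Sn_n$ have full support, and suppose that $a[e,w]c$ is an order ideal for some $a,c\in\Sn_n$. Then $(a,c)$ or $(w_0a,cw_0)$ lies in $W_{D_L(w)}\times W_{D_R(w)}$.
\end{prop}
\begin{proof}
We may assume $w\ne w_0$. For positions $p\ne q$, let $\epsilon(p,q)$ be $+1$ if $c^{-1}$ preserves their relative order and $-1$ if not. For values, define $\delta$ in the same way using $a$. An edge leaving an order ideal points upward. Applying this to $[e,w]$ and to its translate gives
\begin{equation}\label{eq:boundary}
y\le w\ \text{ and }\ y\,(p\ q)\not\le w\quad\Longrightarrow\quad\epsilon(p,q)=\delta(y(p),y(q)).
\end{equation}
Write $p\prec q$ if $p<q$ and $w(p)<w(q)$, and call two positions \emph{inverted} if they are incomparable under $\prec$. Since $w$ has full support, the graph of inverted pairs is connected. For $p\prec q$, taking $y=w$ in \eqref{eq:boundary} lets us define
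\[
\sigma(p,q)=\epsilon(p,q)=\delta(w(p),w(q)).
\]
We claim that for $p\prec q$:
\begin{enumerate}
\item[(a)] if $x>q$ and $w(x)<w(q)$, then $\sigma(p,q)=\epsilon(p,x)$;
\item[(b)] if $x<q$ and $w(x)>w(q)$, then $\sigma(p,q)=\delta(w(p),w(x))$;
\item[(c)] if $x<p$ and $w(x)>w(p)$, then $\sigma(p,q)=\epsilon(x,q)$.
\end{enumerate}
For (a), let $y=w\,(q\ x)<w$. In the positions $p,q,x$, the patterns of $w$ and $y\,(p\ x)$ are either $132$ and $321$, or $231$ and $312$. In both cases $y\,(p\ x)\not\le w$, using Lemma~\ref{lem:join} in the second. So \eqref{eq:boundary} gives (a). Inversion and conjugation by $w_0$ turn (a) into (b) and (c).

Next we show that $\sigma(p,q)$ does not depend on $q$. Let $q,q'\succ p$. If $q$ and $q'$ are inverted, then $\sigma(p,q)=\sigma(p,q')$ by (a). If $q\prec q'$ and some $x$ is inverted with both, then $x$ comes after both or before both, and the same equality follows from (a) or (b). Thus if $\sigma(p,\cdot)$ is not constant, there is some $q\succ p$ for which
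\[
C=\{q'\succ q\mid\sigma(p,q')\ne\sigma(p,q)\}
\]
is nonempty. Let $x$ be inverted with some $q'\in C$. Then $x\not\preceq q$, and by the above $x$ is not inverted with $q$. So $x\succ q$. As $\sigma(p,x)=\sigma(p,q')$, we get $x\in C$. This contradicts connectedness, because $p\notin C$. Conjugating by $w_0$ shows that $\sigma(p,q)$ does not depend on $p$ either.

Now let $p\prec q$ and $p'\prec q'$. If $p\prec q'$ or $p'\prec q$, then $\sigma(p,q)=\sigma(p',q')$ by what we just proved. Otherwise the four positions are distinct and carry the pattern $3412$, say with $p<q<p'<q'$. Then $\sigma(p,q)=\epsilon(p,q')=\sigma(p',q')$ by (a) and (c). Hence $\sigma$ is constant.

Replacing $(a,c)$ by $(w_0a,cw_0)$ negates $\sigma$, so assume $\sigma=+1$. For $g\in W_{D_R(w)}$, the pair $(a,gc)$ gives the same translate and the same $\delta$, hence the same $\sigma$. Therefore $c^{-1}g^{-1}(p)<c^{-1}g^{-1}(p+1)$ for every ascent $p$ of $w$ and every such $g$. This says that $c^{-1}$ sends the positions of each maximal descending run of $w$ below those of the next run. So $c^{-1}$ preserves each run, and $c\in W_{D_R(w)}$. By symmetry $a\in W_{D_L(w)}$.
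\end{proof}

\section{Isomorphisms of Bruhat graphs}\label{sec:iso}

In this section we prove the following explicit form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:irreducible}
Let $u\in\Sn_m$ and $w\in\Sn_n$ be Bruhat irreducible, and let $\varphi:\Gamma(u)\to\Gamma(w)$ be an isomorphism. Then $m=n$ and
\[
\varphi(y)=a\cdot\mu_I(\psi(y))\cdot c.
\]
Here $a\in W_{D_L(w)}$, $c\in W_{D_R(w)}$, $I$ is a set of hinges of $w$, and $\psi:[e,u]\to[e,w]$ is a poset isomorphism composed of partial inversions, inversion, and conjugation by $w_0$.
\end{theorem}

\subsection{Twists}

Let $P,Q$ be distinct planes with a common edge, and let $x$ be an endpoint of that edge. Then $x$ has two further neighbors in $P$ and two in $Q$. Call one from each plane \emph{partners} if they differ by a product of two disjoint transpositions. This is one of the two bijections between the two pairs.

\begin{defin}
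The \emph{twist} at $(P,Q,x)$ of an embedding $f$ of $P\cup Q$ is $0\in\mathbb{Z}/2$ if $f$ takes partners to partners, and is $1$ otherwise.
\end{defin}

Twists add under composition. The \emph{standard maps} $y\mapsto ay^{\pm1}c$ have all twists zero, and they realize all $72$ isomorphisms between any two planes. The name is suggested by Whitney's twisting of a graph at a $2$-vertex cut \cite{Whitney}.

The interval $[e,3412]$ consists of the $y\in\Sn_4$ with $y(1)\ne4$ and $y(4)\ne1$. So its graph has minimum degree at least four, and $P_1,P_2$ are the only planes it contains. They share the edge $\{e,s_2\}$, whose endpoints are interchanged by the automorphism $y\mapsto s_2y$.

\begin{lemma}\label{lem:equal}
An embedding $f$ of $[e,3412]$ has equal twists at $(P_1,P_2,e)$ and $(P_1,P_2,s_2)$.
\end{lemma}
\begin{proof}
By symmetry it suffices to rule out twist $1$ at $e$ and $0$ at $s_2$. After composing with a standard map, we may assume that $f$ is the identity on $P_1$ and that $f(P_2)=P_2$. Then $f(s_3)=(2\,4)$, while $f$ fixes $s_2s_3$ and $s_3s_2$. The partners $s_2s_1,s_2s_3$ have only the common neighbors $s_2$ and $s_2s_1s_3$, so $f$ fixes $s_2s_1s_3$. Likewise it fixes $s_1s_3s_2$. These two elements have only the common neighbors $s_1s_3=(1\,2)(3\,4)$ and $(1\,3)(2\,4)$, so $f(s_1s_3)$ is one of them. But $f(s_1s_3)$ is adjacent to both $(1\,2)$ and $(2\,4)$, and neither candidate is.
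\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\varphi:\Gamma(u)\to\Gamma(w)$ be an isomorphism, and let $C=y\Sn_A$ with $|A|=4$. If the patterns of $F=C\cap[e,u]$ form the interval $[e,3412]$, then $\varphi$ has both twists zero on the two planes in $F$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:generate}, $\varphi(F)$ lies in a coset $C'$ of a group generated by three transpositions. As $C'$ contains two planes with a common edge, this group is $\Sn_B$ with $|B|=4$. Let $F'=C'\cap[e,w]$. By the same lemma, $\varphi^{-1}(F')$ lies in a coset of a group generated by at most three transpositions. That coset contains $F$, so it is $C$. Hence $\varphi(F)=F'$.

View $F'$ as an order ideal of $\Sn_4$. Its maximal elements have length equal to their degree in $F'$, which is at least four. Every element of length at least four, other than $3412$, is weakly above one of
\[
2431,\quad 4132,\quad 3241,\quad 4213.
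\]
The interval below each of these is a union of two disjoint planes, and $F'\cong F$ has no two disjoint planes. So $F'=[e,3412]$.

It remains to see that partners can be recognized inside the graph $\Gamma(3412)$. At $e$, the partners $s_1,s_3$ and $(1\,3),(2\,4)$ have the further common neighbors $s_1s_3$ and $3412$. The further common neighbors of the non-partners are the four permutations displayed above, none of which is in the interval. The same criterion holds at $s_2$ by symmetry.
\end{proof}

Call a plane in $H_i^+$ \emph{low} if its values are at most $i+1$, and \emph{high} if its positions are at least $i$. Exactly one of these holds. Indeed, a position below $i$ forces all the values to be at most $i+1$, and only two such values can occupy positions $\ge i$. So the type of a plane can be read from its positions alone, or from its values alone. For $H_i^-$, interchange positions and values. We say that $i$ \emph{separates} two planes if one is low and the other is high.

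\begin{lemma}\label{lem:mutwist}
Let $I$ be admissible, and let $P,Q\subseteq Y_I$ be distinct planes with a common edge. Both twists of $\mu_I$ on $P,Q$ equal the number of $i\in I$ separating $P$ and $Q$, modulo $2$.
\end{lemma}
\begin{proof}
Consider a single $i\in I$, say positive. On a low plane, $\mu_i$ is right multiplication by a fixed transposition, so it preserves the values. On a high plane it is left multiplication by a fixed transposition, so it preserves the positions. In either case it preserves the type of the plane with respect to every $k\in I$. By additivity, it is enough to prove the formula for $\mu_i$ alone.

If $P$ and $Q$ have the same type, then $\mu_i$ is a single standard map on $P\cup Q$, and both twists vanish. Suppose $P$ is low and $Q$ is high. Their common edge $\{x,x\tau\}$ exchanges two values $\le i+1$ in positions $\ge i$, so $\mu_i(x)=x\tau$. Thus $\mu_i(xg)=xg\tau$ on $P$ and $\mu_i(xg)=x\tau g$ on $Q$. Following $\mu_i$ by right multiplication by $\tau$ gives the identity on $P$ and $xg\mapsto x\tau g\tau$ on $Q$. At each endpoint of the common edge, this interchanges the two further neighbors in $Q$. So both twists are $1$.
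\end{proof}

\subsection{Proof of Theorem~\ref{thm:irreducible}}

Since $w$ has full support, Lemma~\ref{lem:generate} shows that the $m-1$ transpositions $\varphi(e)^{-1}\varphi(s_k)$ generate $\Sn_n$. So $m\ge n$, and $m=n$ by symmetry. The case $n=2$ is trivial, so let $n\ge3$.

For $2\le i\le n-2$, the \emph{twists at $i$} are those at $(P_{i-1},P_i,e)$ and $(P_{i-1},P_i,s_i)$. Let $u_i\in\Sn_4$ be the pattern of the maximal element of $[e,u]\cap\langle s_{i-1},s_i,s_{i+1}\rangle$. By Lemma~\ref{lem:irreducible} it lies above $3214$ and $1432$, so
\[
u_i\in\{3412,\ 3421,\ 4312,\ 4231,\ 4321\}.
\]

\smallskip\noindent\emph{Step 1: equalizing the twists.}
Suppose the two twists of $\varphi$ at $i$ differ. By Lemma~\ref{lem:equal} we have $u_i\not\ge3412$, so $r_u(i,i)\le1$ by \eqref{eq:rank}. The partial inversion $\iota_i$ preserves each $P_k$ and fixes each $s_k$. Its only nonzero twist on consecutive planes $P_{k-1},P_k$ is the one at $(P_{i-1},P_i,s_i)$. Replace $u$ by $\iota_i(u)$, which is again Bruhat irreducible, and replace $\varphi$ by $\varphi\circ\iota_i$. Repeating this, we may assume that the two twists agree at every $i$.

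Let $I$ be the set of $i$ at which both twists are $1$. If $u_i=3412$, then $i\notin I$ by Lemma~\ref{lem:rigid}. If $u_i$ is $4231$ or $4321$, then the non-partners $s_{i-1}$ and $s_is_{i+1}s_i$ lie in the plane $\Sn_{\{i-1,i,i+2\}}\subseteq[e,u]$. Their images also lie in a plane, so again $i\notin I$. Thus for $i\in I$, either $u_i=3421$ and $u\in H_i^+$, or $u_i=4312$ and $u\in H_i^-$. Give $i$ the corresponding sign. Then $I$ is admissible by Lemma~\ref{lem:admissible}, and $[e,u]\subseteq Y_I$.

The plane $P_k$ is low with respect to $i$ exactly when $k<i$. So by Lemma~\ref{lem:mutwist}, the maps $\mu_I$ and $\varphi$ have the same twists at every $i$.

\smallskip\noindent\emph{Step 2: there is a standard map $\theta$ with $\varphi=\theta\circ\mu_I$ on every $P_k$.}
Let $g$ be either $\varphi$ or $\mu_I$, composed with a standard map so that it is the identity on $P_1$. Put $t_k=g(s_k)$. These transpositions generate $\Sn_n$ by Lemma~\ref{lem:generate}; for $\mu_I$, apply the lemma to the ideal $Y_I=\mu_I(Y_I)$. So they are the edges of a tree on $[n]$. Since $g(P_k)$ is a plane, $t_k$ meets $t_{k+1}$. Therefore
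\begin{equation}\label{eq:tree}
t_{k+1}\text{ consists of a letter of }t_k\text{ and a letter occurring in none of }t_1,\dots,t_k.
\end{equation}
After conjugating by a permutation that fixes $1,2,3$, we may assume that this new letter is always $k+2$. Then $g(P_k)=\Sn_B$, where $B$ consists of $k+2$ and the letters of $t_k$. Hence the restriction of $g$ to $P_k$ is determined by its restriction to $P_{k-1}$ and the two twists at $k$. By induction, the normalized versions of $\varphi$ and $\mu_I$ agree on every $P_k$.

\smallskip\noindent\emph{Step 3: $\varphi=\theta\circ\mu_I$ on all of $[e,u]$.}
This step is modeled on the way \cite{BCM} recovers a special matching from its restrictions to dihedral intervals. Let $E\subseteq[e,u]$ be the set where the two embeddings agree. We have two rules for $y\in[e,u]$.
\begin{enumerate}
\item[(i)] If $y$ has three neighbors in $E$ which do not lie in one plane, then $y\in E$.
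\item[(ii)] If $x,x_1,y,x_2$ is a $4$-cycle with $x,x_1,x_2\in E$, and $\varphi(x_1),\varphi(x_2)$ differ by two disjoint transpositions, then $y\in E$.
\end{enumerate}
Rule (ii) holds because $\varphi(x_1)$ and $\varphi(x_2)$ have only two common neighbors. If (i) failed, the images of the three neighbors would have two common neighbors, and so would form one side of a plane. That plane lies in $[e,w]$ by Lemma~\ref{lem:join}, and its preimage under $\varphi$ would be a plane containing all three.

We show that $s_is_j\in E$ for $j\ge i+2$, by induction on $j-i$. Let $t_k$ be the transpositions attached to $\varphi$ in Step 2. If $t_i$ and $t_j$ are disjoint, apply (ii) with $x=e$. Otherwise, by \eqref{eq:tree}, their common letter lies in each of $t_i,\dots,t_j$. As $s_i$ and $s_j$ lie in no common plane, by (i) it is enough to find a third neighbor $y\in E$ of $s_is_j$.

If $j=i+2$, then the partners $s_i,s_j$ are sent to non-partners, so $i+1\in I$. Say this index is positive; the other case is symmetric. Then $y=s_is_{i+1}s_j\le u$. The neighbors $s_is_{i+1}$ and $s_{i+1}s_j$ of $s_{i+1}$ are not partners, so their images are. Hence $y\in E$ by (ii).

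If $j\ge i+3$, then $t_it_{i+1}t_i$ is disjoint from $t_j$. The element $s_is_{i+1}s_is_j$ is below $u$ by the Subword Property, and it lies in $E$ by (ii). So $y=s_is_{i+1}s_j$ has the three neighbors $s_is_{i+1}$, $s_{i+1}s_j$, and $s_is_{i+1}s_is_j$ in $E$, the second by induction. The first two lie in no common plane, so $y\in E$ by (i).

Now $E$ contains every $y\le u$ with $|\supp(y)|\le2$. The elements covered by a permutation $y$ correspond to the cover relations of the poset on $[n]$ defined by its inversions. This poset has $n-|\supp(y)|$ components, so $y$ covers at least $|\supp(y)|$ elements. No plane contains three elements of equal length. Thus (i) and induction on length give $E=[e,u]$.

\smallskip\noindent\emph{Step 4: every $i\in I$ is a hinge of $u$.}
By symmetry let $i$ be positive, and suppose that it is not a hinge. Then the two values $\alpha<\beta\le i+1$ in positions $\ge i$ occur in increasing order, say in positions $q<q'$. Since $s_is_{i-1}\le u$ and $s_{i+1}s_i\le u$, by \eqref{eq:rank} the value $i+1$ occurs in a position $p<i$, and $u(i)>i+1$. So $u$ has the pattern $3412$ in the positions $p<i<q<q'$, with values $i+1,u(i),\alpha,\beta$.

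Let $F=[e,u]\cap u\Sn_{\{p,i,q,q'\}}$. No $y\in F$ has $y(p)=u(i)$, because $y\in H_i^+$. No $y\in F$ has $y(q')=\alpha$, because that would give $r_y(q'-1,\alpha)>r_u(q'-1,\alpha)$. Hence the patterns of $F$ form exactly $[e,3412]$. The two planes in $F$ are
\begin{align*}
P&:\ \text{positions }\{p,i,q\},\ \text{values }\{\alpha,\beta,i+1\},\\
Q&:\ \text{positions }\{i,q,q'\},\ \text{values }\{\beta,i+1,u(i)\}.
\end{align*}
With respect to $i$, the plane $P$ is low and $Q$ is high. Both planes involve the position $i$ and the value $i+1$. So both are high with respect to any $k\in I$ with $k<i$, and both are low with respect to any $k\in I$ with $k>i$. Here we use that $|k-i|\ge2$ when $k$ is negative. By Step 3 and Lemma~\ref{lem:mutwist}, $\varphi$ has twist $1$ on $P,Q$. This contradicts Lemma~\ref{lem:rigid}.

\smallskip\noindent\emph{Step 5: conclusion.}
By Step 4, $\mu_I$ preserves $[e,u]$, so $\theta([e,u])=[e,w]$. Apply Proposition~\ref{prop:linear} to $\theta$, or to $\theta$ followed by inversion. This gives $\theta(y)=\chi(a'yc')$ with $a'\in W_{D_L(u)}$ and $c'\in W_{D_R(u)}$, where $\chi$ lies in the group generated by inversion and conjugation by $w_0$. Thus $\chi$ is a poset isomorphism $[e,u]\to[e,w]$. It carries the left and right multiplications of $u$ to those of $w$, possibly interchanging the sides, and it carries middle multiplications to middle multiplications. Moving $\chi$ inside and restoring the partial inversions of Step 1 gives the stated form. \qed

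\begin{proof}[Proof of Theorem~\ref{thm:main}]
The maps in the statement are graph isomorphisms by Proposition~\ref{prop:facts}(3) and (5). Conversely, write $u$ and $w$ as products of Bruhat irreducible factors. By Lemma~\ref{lem:irreducible} and the Sabidussi--Vizing theorem, an isomorphism $\Gamma(u)\to\Gamma(w)$ pairs up the factors and is a product of isomorphisms between them. Apply Theorem~\ref{thm:irreducible} to each of these. A special matching of one factor, extended by the identity on the others, is a special matching of the product poset.
\end{proof}

\section{Identity orbits}\label{sec:orbits}

\subsection{The symmetric group}\label{sec:orbitA}

Let $w$ be Bruhat irreducible. Write $D_L,D_R$ for its descent sets and put $K=D_L\cap D_R$. The element $A_R(w)$ is the product, in increasing order, of the $s_i\notin D_L\cup D_R$ for which $i$ is a positive hinge. The element $A_L(w)$ is the product, in decreasing order, of those for which $i$ is a negative hinge. These indices are the ones at which $w$ is right- or left-almost-reducible in the sense of \cite[Section 5]{GG}.

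\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
First let $w$ be Bruhat irreducible. If $i$ is a positive hinge, then $\mu_i^+(s_{i-1}s_{i+1})=s_{i-1}s_is_{i+1}\le w$, so $i$ is not also a negative hinge. By Lemma~\ref{lem:admissible}, the set of hinges is admissible. For a positive hinge $i$ we have $s_{i+1}s_is_{i-1}\not\le w$, while $s_is_{i-1}$ and $s_{i+1}s_i$ are below $w$. The Lifting Property then gives the first line below, and inversion gives the second:
\begin{equation}\label{eq:descents}
\begin{aligned}
i\text{ a positive hinge}&\implies s_{i+1}\notin D_L\text{ and }s_{i-1}\notin D_R,\\
i\text{ a negative hinge}&\implies s_{i-1}\notin D_L\text{ and }s_{i+1}\notin D_R.
\end{aligned}
\end{equation}

For a set $I$ of hinges, let $x_I$ be the product of the $s_i$ over $i\in I$, with the positive indices in increasing order and the negative ones in decreasing order. The definition of $\mu_i$ gives $\mu_i(x_I)=x_{I\cup\{i\}}$ for a hinge $i\notin I$. So $\mu_I(e)=x_I$ for any order of composition. By Theorem~\ref{thm:irreducible},
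\[
\Or(w)=\bigcup_I W_{D_L}\,x_I\,W_{D_R}.
\]
If $i\in I$ and $s_i\in D_L$, then by \eqref{eq:descents} neither $s_{i-1}$ nor $s_{i+1}$ precedes $s_i$ in $x_I$. Hence $x_I=s_ix_{I\setminus\{i\}}$. Similarly $x_I=x_{I\setminus\{i\}}s_i$ if $s_i\in D_R$. Therefore
\[
\Or(w)=W_{D_L}\,[e,A]\,W_{D_R},\qquad\text{where }A=A_R(w)A_L(w).
\]

By \eqref{eq:descents}, $W_K$ commutes with every letter of $A$. So $v(w)=b\,A\,w_0(D_R)$, where $b=w_0(D_L)w_0(K)$. This product is length-additive. Indeed, $b$ and $A$ have disjoint supports, no element of $D_R\setminus K$ lies in $\supp(bA)$, and for $s\in K$ we have $bAs=bsA>bA$. Consequently
\[
[e,v(w)]=[e,b]\,[e,A]\,W_{D_R}=[e,b]\,W_K\,[e,A]\,W_{D_R}=W_{D_L}\,[e,A]\,W_{D_R}=\Or(w).
\]

Now let $w=w_1\cdots w_k$ with Bruhat irreducible factors. An automorphism of $\Gamma(w)$ is a product of isomorphisms $\Gamma(w_j)\to\Gamma(w_{j'})$. By Theorem~\ref{thm:irreducible}, each of these sends $e$ into $\Or(w_{j'})$. So $\Or(w)=\Or(w_1)\cdots\Or(w_k)=[e,v(w_1)\cdots v(w_k)]$.
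\end{proof}

\begin{remark}
If $s_i$ is a letter of $A_R(w)$, then $s_is_{i-1}\le w$, but $s_is_{i-1}\not\le v(w)$ by \eqref{eq:descents}. A similar statement holds for $A_L(w)$. So a Bruhat irreducible $w$ has a vertex-transitive graph exactly when $w=w_0(D_L)w_0(K)w_0(D_R)$. This recovers the almost-polished form of Theorem~\ref{thm:GG}.
\end{remark}

\subsection{Other Coxeter groups}

An element of a finite Coxeter group is \emph{almost-polished} \cite[Definition 4.1]{GG} if it is a product of elements $w_0(J)w_0(J\cap J')w_0(J')$ for which the sets $J\cup J'$ are connected and pairwise disjoint. Our examples have three layers instead of two.

\begin{lemma}\label{lem:triple}
Let $W$ be finite, and let $J_1,J_2,J_3\subseteq S$ satisfy $J_1\cap J_3\subseteq J_2$. Then $W_{J_1}W_{J_2}W_{J_3}$ is an interval $[e,w]$. Multiplication presents $\Gamma(w)$ as the quotient of the Cartesian product of the Bruhat graphs of the three groups by the identifications
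\[
(g_1h,\,g_2k,\,g_3)\sim(g_1,\,hg_2,\,kg_3),\qquad h\in W_{J_1\cap J_2},\ k\in W_{J_2\cap J_3}.
\]
\end{lemma}
\begin{proof}
Every triple is equivalent to one in which $g_2$ has no right descent in $J_3$ and $g_1$ has none in $J_2$, hence none in $J_2\cup J_3$. For such a triple, $g_1g_2g_3$ is an iterated parabolic decomposition, so it is length-additive and determines the triple. The longest such triple gives $w$, by the Subword Property. Changing one factor by a reflection changes the product by a reflection, and by the Exchange Property every edge arises in this way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
(1) Let $D_4$ have central node $c$ and leaves $p,q,r$. Define $w_1=34521$ and $w_2$ by
\[
[e,w_1]=\langle s_1,s_2\rangle\langle s_2,s_3\rangle\langle s_3,s_4\rangle,\qquad [e,w_2]=\langle p,c\rangle\langle c,q\rangle\langle c,r\rangle.
\]
Let $f_1,f_2,f_3$ be the isomorphisms between corresponding factors which match the generators in the order listed. Put $h=cqc$, so that $qh=hc$. By Lemma~\ref{lem:triple},
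\[
\Phi(g_1g_2g_3)=f_1(g_1)\,f_2(g_2)\,h\,f_3(g_3)
\]
is a well-defined isomorphism $\Gamma(w_1)\to\Gamma(w_2)$. It sends $e$ to $h$, and it sends $x=s_2s_3s_2$ to $e$. Theorem~\ref{thm:orbit} gives $\Or(w_1)=\langle s_1,s_2\rangle\langle s_3,s_4\rangle$, which does not contain $x$. A poset isomorphism $[e,w_1]\to[e,w_2]$, followed by $\Phi^{-1}$, would be a graph automorphism taking $e$ to $x$. So no such poset isomorphism exists.

(2) The diagram $D_8$ is the union of disjoint subdiagrams $A_4$ and $D_4$. Let $w=w_1w_2$. Using $\Phi$, identify $\Gamma(w)$ with $\Gamma(w_1)\,\square\,\Gamma(w_1)$. The elements $e$, $x$, and $xh$ become $(e,x)$, $(x,x)$, and $(x,e)$. Exchanging the factors shows that $xh\in\Or(w)$. Since $\Gamma(w_1)$ is prime, automorphisms preserve the number of coordinates lying in $\Or(w_1)$. So $x\notin\Or(w)$, although $x<xh$.

(3) Label $E_6$ as the path $s_1,s_3,s_4,s_5,s_6$ with $s_2$ attached to $s_4$. Apply Lemma~\ref{lem:triple} to
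\[
J_1=\{s_1,s_2,s_3,s_4\},\quad J_2=\{s_2,s_3,s_4,s_5\},\quad J_3=\{s_2,s_4,s_5,s_6\},
\]
which have types $A_4$, $D_4$, $A_4$. The resulting $w$ has length $4+6+10=20$. The element $z=w_0(J_2)$ is central in $W_{J_2}$, so $g_1g_2g_3\mapsto g_1g_2zg_3$ is an automorphism of $\Gamma(w)$.

The double coset $X=W_{J_1\cap J_2}W_{J_2\cap J_3}$ has $24^2/6=96$ elements, all of length at most $9$. Since $\ell(z)=12$ and $|W_{J_2}|=192$, we have $W_{J_2}=X\sqcup zX$. Hence the automorphism above, together with left multiplication by $W_{J_1}$ and right multiplication by $W_{J_3}$, generates a transitive group.

The interval $[e,w]$ contains both products of each pair of adjacent generators, so $w$ has no factorization with disjoint supports. If $w$ were almost-polished, we would therefore have $[e,w]=W_JW_{J'}$ with $J\subseteq D_L(w)$ and $J'\subseteq D_R(w)$. Now $s_5\notin D_L(w)$, since otherwise $w$ would equal $w_0(J_1\cup J_2)$, which has length $20$ but not full support. Similarly $s_3\notin D_R(w)$. This would force $z\in W_{J\cap J_2}W_{J'\cap J_2}\subseteq X$, a contradiction.
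\end{proof}

\section{Special matchings in arbitrary Coxeter groups}\label{sec:SM}

\subsection{Matchings which are automorphisms are special}

\begin{proof}[Proof of Theorem~\ref{thm:SM}]
One direction is Proposition~\ref{prop:facts}(5). For the other, let $M$ be a perfect matching of the Hasse diagram of $[u,v]$ which is an automorphism of $\Gamma(u,v)$. All elements below are taken in $[u,v]$. Say that $x$ \emph{rises} if $x\lessdot M(x)$, and \emph{falls} otherwise. We repeatedly use that adjacent vertices whose lengths differ by one form a cover relation.

Let $x\lessdot y$. If $x$ and $y$ both rise or both fall, then $M(x)\lessdot M(y)$. If $x$ falls and $y$ rises, then $M(x)<M(y)$ trivially. So it suffices to prove that a falling element $y$ covers no rising element other than $M(y)$.

Let $y$ be a counterexample of minimal length, and put $m=M(y)$. Let $X\ne\emptyset$ be the set of rising elements other than $m$ which $y$ covers. The coatom $m$ of $[u,y]$ is not in $X$. So by Proposition~\ref{prop:facts}(2) there are $x\in X$, a coatom $d\notin X$ of $[u,y]$, and an element $c$ with $c\lessdot x$ and $c\lessdot d$. Either $d=m$, or $d$ falls; in the latter case $M(d)\lessdot m$.

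\emph{Case 1: $c$ rises.} If $d$ falls, then $c=M(d)$ by the minimality of $y$. So $c\lessdot m$ whether or not $d=m$. Applying $M$ gives $M(c)\lessdot y$. Thus $x$, $m$, and $M(c)$ all lie strictly between $c$ and $y$. They are distinct, since $M(c)$ falls and the other two rise. This contradicts Proposition~\ref{prop:facts}(1).

\emph{Case 2: $c$ falls.} Then $M(c)\lessdot c\lessdot x\lessdot M(x)$, and $M(c)$ is adjacent to $M(x)$. By Proposition~\ref{prop:facts}(3), the interval $[M(c),M(x)]$ has exactly two coatoms. We exhibit three.

The first is $x$. The second is $m$. Indeed, applying $M$ to the edge $\{x,y\}$ gives $m\lessdot M(x)$. Moreover $M(c)<m$: this is clear if $d=m$, and otherwise $M(c)\lessdot M(d)\lessdot m$.

For the third, take $c'\ne c$ with $M(c)\lessdot c'\lessdot x$. As $c'$ covers the rising element $M(c)\ne M(c')$, the minimality of $y$ forces $c'$ to rise. Then $M(c)<M(c')\lessdot M(x)$. Since $M(c')$ falls, it differs from $x$ and $m$. This contradiction completes the proof.
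\end{proof}

\subsection{A butterfly without covers}

\begin{proof}[Proof of Theorem~\ref{thm:butterfly}]
Let $H_4$ have generators $s,t,p,r$, with $m(s,t)=5$ and $m(t,p)=m(p,r)=3$, and let $\tau=(1+\sqrt5)/2$. Define a linear functional $f$ on the geometric representation by
\[
f(\alpha_s)=f(\alpha_t)=1,\qquad f(\alpha_p)=-\tfrac12,\qquad f(\alpha_r)=-\tfrac92.
\]
Since the group is finite, some element $a$ moves $f$ into the closed fundamental chamber. Then $a\beta$ is a positive root for every root $\beta$ with $f(\beta)>0$.

For $g\in\langle s,t\rangle$ put $[g]=a\,g\,p\,r$. We have $\ell(ag)=\ell(a)+\ell(g)$ and $gp\alpha_r=g\alpha_p+\alpha_r$. Therefore
\[
\ell([g])=\ell(a)+\ell(g)+\sgn\bigl(f(\gamma_g)-\tfrac12\bigr)+\sgn\bigl(f(\gamma_g)-5\bigr),\qquad\text{where }\gamma_g=g\alpha_p-\alpha_p.
\]
The vector $\gamma_g$ depends only on the coset $g\langle s\rangle$. For $g=e,\,t,\,st,\,tst,\,stst$ it is respectively
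\[
0,\qquad\alpha_t,\qquad\tau\alpha_s+\alpha_t,\qquad\tau\alpha_s+\tau^2\alpha_t,\qquad\tau^2\alpha_s+\tau^2\alpha_t.
\]
As $\tau+\tau^2<5<2\tau^2$, we obtain the following lengths.
\[
\begin{array}{c|cccccccc}
g&e&s&t&st,\ ts&sts,\ tst&tsts&stst&ststs\\\hline
\ell([g])-\ell(a)&-2&-1&1&2&3&4&6&7
\end{array}
\]
The elements $[g]$ and $[g']$ are adjacent whenever $\ell(g)-\ell(g')$ is odd. So
\[
[st],[ts]\lessdot[sts],[tst]
\]
is a butterfly in the interval from $u=[s]$ to $v=[stst]$.

Suppose $g\ne g'$ have the same length and $ahpr$ is a common neighbor of $[g]$ and $[g']$. The reflections $g^{-1}h$ and $h^{-1}g'$ multiply to a nontrivial rotation of the span of $\alpha_s$ and $\alpha_t$. So their roots lie in that span, and $h\in\langle s,t\rangle$. Thus all such common neighbors appear in the table.

In particular, $[t]$ is the only common lower cover of $[st]$ and $[ts]$, and $[tsts]$ is the only common upper cover of $[sts]$ and $[tst]$. If $[s]<[t]$, an element between them would be a common neighbor of length $\ell(a)$. If $[tsts]<[stst]$, there would be a common neighbor of length $\ell(a)+5$. Neither length appears in the table, so neither cover lies in $[u,v]$.
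\end{proof}

\end{document}
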